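\documentclass[11pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\op}{o_{\p}}
\newcommand{\tent}{t_{\rm ent}}
\newcommand{\tcov}{t_{\rm cov}}
\newcommand{\thit}{t_{\rm hit}}
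\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tv}[1]{\|#1\|_{\rm TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Homogenization and mixing on random digraphs]{Homogenization beyond the cover time\\ and mixing trichotomy for random digraphs\\ with a transitive geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random digraph obtained by sampling arcs independently from an arbitrary vertex-transitive Markov kernel. We show that its simple random walk homogenizes as soon as the expected number $M$ of arcs is large compared with the cover time $\tcov$ of the symmetrized kernel: the stationary distribution and the Dirichlet form agree with those of the kernel up to a uniform relative error of order $\sqrt{\tcov/M}$, with a universal constant. Neither expansion nor a tree-like local structure is assumed. If every edge can be flipped by a symmetry, we also identify the stationary distribution at first order, as the out-degree plus the electrical potential of the degree imbalance. Under a further bound on the spectrum of the kernel, we determine the total variation profile from a given vertex, which is either a cutoff at the entropic time, the smooth profile of the kernel, or a combination of the two. The results apply to directed block models on lattices with any number of communities. In dimension at least three they hold down to a constant multiple of the connectivity threshold.
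\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Cutoff, metastability and homogenization}
Two obstacles separate the random walk on a sparse random digraph from equilibrium. The first is entropic: with $N$ vertices and degrees close to $D$, about $\log N/\log D$ steps are needed to reach most of the graph. In mean-field models this is the only obstacle, and the walk exhibits \emph{cutoff} at the entropic time \cite{BCS1,BCS2,CCPQ,BP}. The second obstacle is geometric, and appears when the law of the graph has bottlenecks or a spatial structure.

The competition between the two was studied by Ben-Hamou \cite{BH} and by Hermon, \v{S}arkovi\'c and Sousi \cite{HSS} for undirected graphs with boundedly many communities. For a directed block model, again with boundedly many communities, Bianchi, Passuello and Quattropani \cite{BPQ} obtained a complete \emph{mixing trichotomy}. Their result can be read as follows. Before the entropic time the walk is singular to equilibrium, and afterwards it follows the mixing profile of the \emph{averaged} kernel.

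The second half of this statement is a \emph{homogenization} property. It is delicate for directed graphs because the stationary distribution is unknown and depends on the whole environment. Small independent imbalances between opposite arcs can add up over long distances and trap the walk, as in Sinai's model \cite{Sin}. One is thus led to a general question:
\begin{quote}
\emph{How many random arcs are needed for a digraph to behave like the Markov chain from which it was sampled?}
\end{quote}
We show that, for every vertex-transitive chain, it is enough to have many more arcs than the \emph{cover time}. The bound does not depend on any other feature of the geometry.

\subsection{Random walks on random digraphs with a geometry}
For the complete graph, Cooper and Frieze \cite{CF} proved that slightly above the connectivity threshold the stationary distribution is asymptotically proportional to the in-degree. The analysis of \cite{BPQ} applies this result inside each community and then couples the inter-community jumps one at a time. Both arguments use the fact that the walk mixes after few effective steps. On a large lattice of communities, by contrast, the number of jumps needed to mix can be far larger than the inverse of the error made at each jump.

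For undirected graphs there is a general tool. The stationary distribution is explicit, and the sampled Dirichlet form is controlled by effective resistances, by the theorem of Spielman and Srivastava \cite{SS}; see also \cite{CLS} for a recent study of undirected band graphs. For a digraph, the Dirichlet form involves the unknown stationary distribution, and the problem becomes one about non-reversible random walks in random environment. On $\Z^d$, $d\ge3$, weak disorder with suitable symmetries has been treated by multiscale renormalization \cite{BK,SZ,BB}, with arguments tied to the Euclidean lattice. The result closest in spirit to ours is due to Sabot \cite{Sab}, who bounded ratios of stationary weights by means of flows of finite energy. His proof rests on an exact time-reversal identity for Dirichlet environments.

Our approach uses neither renormalization nor an exact identity. Its starting point is that a convex combination of the stationary measures of several digraphs is almost stationary for any digraph lying close to the corresponding convex combination of adjacency matrices. This averaging is of the same nature as the one behind Kalikow's auxiliary walk \cite{Kal}. Combined with Talagrand's convex distance inequality \cite{Tal}, it shows that the logarithm of the stationary measure fluctuates no more than a Gaussian free field. The cover time then enters through the theorem of Ding, Lee and Peres \cite{DLP}.

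\section{Model and results}\label{sec:model}
We define the model in Section~\ref{suse:model} and recall some facts on cover times in Section~\ref{suse:prel}. The results are stated in Section~\ref{suse:results}. Examples, sharpness and limitations are discussed in Section~\ref{suse:comments}.

\subsection{The graph model}\label{suse:model}
Let $K$ be an irreducible Markov kernel on a set $V$ of size $N\ge2$. Let $\Gamma$ be the group of permutations $\gamma$ of $V$ such that $K(\gamma x,\gamma y)=K(x,y)$ for all $x,y$. We always assume that $K$ is \emph{transitive}, i.e., that $\Gamma$ acts transitively on $V$. In particular $K$ is doubly stochastic.

Fix $D>0$ with $D\max_{x,y} K(x,y)\le1$. The random digraph $G=(V,E)$ contains each arc $(x,y)$, loops included, independently with probability $DK(x,y)$. The expected number of arcs is
\[
M=ND .
\]
We write $D_x^+$ and $D_x^-$ for the out- and in-degree of $x$, $P$ for the kernel of the simple random walk on $G$, and $\pi$ for its stationary distribution. If $G$ is not strongly connected, $P$ and $\pi$ may be defined by any convention which respects $\Gamma$.

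Some of our results require one or both of the following assumptions.
\begin{itemize}
\item[(S)] Whenever $K(x,y)>0$, some element of $\Gamma$ exchanges $x$ and $y$.
\item[(A)] $K$ is symmetric, and its eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_N$ satisfy $\lambda_N\ge-\frac12$.
\end{itemize}
Assumption (S) implies that $K$ is symmetric. It holds for symmetric walks on abelian groups, for walks on any group driven by involutions, and for simple random walks on arc-transitive graphs. Assumption (A) rules out near-periodicity.

The letters $C,c$ denote positive universal constants whose value may change from line to line. Asymptotic statements refer to sequences $(K,D)$ with $N\to\infty$, and w.h.p.\ means with probability tending to one. Times are rounded to integers when needed.

\subsection{Preliminaries}\label{suse:prel}
Let $\ip fg=\sum_xf(x)g(x)$, $\|f\|^2=\ip ff$ and $\av(f)=\ip 1f/N$. For an array $B$ indexed by $V\times V$ set
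\[
L_Bf(x)=\sum_yB(x,y)\big(f(y)-f(x)\big),\qquad
\cE_B(f)=\frac12\sum_{x,y}B(x,y)\big(f(y)-f(x)\big)^2 ,
\]
and abbreviate $\cE=\cE_K$. If $\rho$ is a function, $\rho B$ is the array $\rho(x)B(x,y)$. Define the metric
\[
r(x,y)=\sup\{f(y)-f(x):\cE(f)\le1\},\qquad R=\max_{x,y}r(x,y)^2 .
\]
Thus $r^2$ is the effective resistance for the conductances $\frac12(K+K^{\top})$. We let $\thit$ and $\tcov$ be the maximal expected hitting and cover times of the chain $\frac12(K+K^\top)$. The commute time identity gives
\begin{equation}\label{eq:hit}
NR/2\le\thit\le NR .
\end{equation}
Let $\mathcal N(u)$ be the least number of closed $r$-balls of radius $u$ covering $V$, and put $\cI=\int_0^\infty\sqrt{\log\mathcal N(u)}\,du$. The \emph{Gaussian free field} is a centered Gaussian process $(\mathsf g_x)_{x\in V}$ with $\E(\mathsf g_x-\mathsf g_y)^2=r(x,y)^2$.

\begin{theorem}[\cite{DLP,Fer}]\label{thm:DLP}
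Up to universal constants, $\tcov\asymp N(\E\max_x\mathsf g_x)^2\asymp N\cI^2$.
\end{theorem}

The first equivalence is the Ding--Lee--Peres theorem. The second is Fernique's theorem for Gaussian processes whose metric has a transitive group of isometries. Testing with an indicator shows that $r(x,y)\ge1$ for $x\neq y$. Hence $\cI^2\ge\log N$ and $\cI^2\ge cR\ge c$. Therefore
\begin{equation}\label{eq:eps}
\eps\coloneqq\sqrt{\frac{\tcov}{M}}\qquad\text{satisfies}\qquad \frac{R+\log N+\cI^2}{D}\le C\eps^2 .
\end{equation}

\subsection{Main results}\label{suse:results}
If $G$ is strongly connected, let the \emph{homogenization error} $\Delta$ be the least number such that
\[
|N\pi(x)-1|\le\Delta\quad\text{for all }x,\qquad
|N\cE_{\pi P}(f)-\cE(f)|\le\Delta\,\cE(f)\quad\text{for all }f .
\]
Otherwise let $\Delta=\infty$. Our first theorem needs no assumption besides transitivity, and $K$ may be non-reversible.

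\begin{theorem}[Homogenization]\label{thm:hom}
There is a universal constant $C$ such that, for every transitive $K$ and every $D$,
\[
\E[\Delta\wedge1]\le C\sqrt{\frac{\tcov}{M}}\,.
\]
\end{theorem}

In particular, if $M\gg\tcov$ then w.h.p.\ $G$ is strongly connected, $\pi$ is uniformly close to the uniform distribution, and the Poincar\'e constants of $P$ and $K$ are asymptotically equal. The next result describes the fluctuations of $\pi$.

\begin{theorem}[Stationary distribution]\label{thm:pi}
There is a universal constant $C_0$ with the following property. Assume {\rm(S)}, $M\ge C_0\tcov$ and $M\gg\thit$. Let $\varphi$ be the solution of
\[
(I-K)\varphi=D^--D^+,\qquad \av(\varphi)=0 .
\]
Then, for any deterministic vertex $y$,
\[
|E|\,\pi(y)=D_y^++\varphi(y)+O_\p(\thit/N)\,.
\]
\end{theorem}

For $K\equiv1/N$ the right-hand side is $D_y^-+O_\p(1)$, in agreement with \cite{CF}. In general the main term is non-local. If (A) holds and all arc probabilities are at most $\frac12$, its standard deviation is of order $\sqrt{D\thit/N}$, which dominates the error (see Section~\ref{suse:proof-pi}).

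We turn to mixing. For symmetric $K$, with $\mathsf u$ the uniform distribution, set
\[
\dd_x(t)=\tv{P^t(x,\cdot)-\pi},\qquad \dd_K(t)=\tv{K^t(x,\cdot)-\mathsf u},\qquad
\Theta(t)=\sum_{i\ge2}|\lambda_i|^{2t}.
\]
By transitivity $\dd_K(t)$ does not depend on $x$. For integer $t$, $\Theta(t)$ is the $\chi^2$-distance of $K^t(x,\cdot)$ from $\mathsf u$. The two relevant timescales are
\[
\tent=\frac{\log N}{\log D},\qquad\trel=\frac1{1-\lambda_2}\,.
\]

\begin{theorem}[Mixing profile]\label{thm:mix}
For each $\eta\in(0,1)$ there is a constant $C_\eta$ with the following property. Assume {\rm(S)}, {\rm(A)}, $D=N^{o(1)}$, and
\begin{equation}\label{eq:hyp}
M\ge C_\eta\,\tcov,\qquad M\gg\thit .
\end{equation}
Let $t$ be a deterministic sequence of times.
\begin{enumerate}
\item[(i)] If $\limsup t/\tent<1$, then $\min_x\dd_x(t)=1-\op(1)$.
\item[(ii)] If $\liminf t/\tent>1$ and $\Theta((1-\eta)t)=O(1)$, then for any deterministic vertex $x$,
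\[
\dd_x(t)=\dd_K(t)+\op(1)\,.
\]
\end{enumerate}
\end{theorem}

Notice that $M\gg\tcov$ implies \eqref{eq:hyp} for every $\eta$.

\begin{corollary}[Trichotomy]\label{coro:tri}
Assume the hypotheses of Theorem~\ref{thm:mix} with $\eta=\frac12$, and that
\begin{equation}\label{eq:tight}
\Theta\big(\beta(\tent\vee\trel)\big)=O(1)\qquad\text{for every fixed }\beta>0 .
\end{equation}
Then, for any deterministic vertex $x$ and fixed $\beta>0$, the following holds.
\begin{itemize}
\item \textbf{Subcritical case:} if $\trel\ll\tent$ and $\beta\ne1$, then
\[\dd_x(\beta\tent)=\one_{\{\beta<1\}}+\op(1).\]
\item \textbf{Critical case:} if $\trel\asymp\tent$ and $\beta\neq1$, then
\[\dd_x(\beta\tent)=\one_{\{\beta<1\}}+\one_{\{\beta>1\}}\,\dd_K(\beta\tent)+\op(1).\]
\item \textbf{Supercritical case:} if $\trel\gg\tent$, then
\[\dd_x(\beta\trel)=\dd_K(\beta\trel)+\op(1).\]
\end{itemize}
Cutoff from $x$ occurs in the first case, and in neither of the other two.
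\end{corollary}

\subsection{Some comments on the model and on the hypotheses}\label{suse:comments}

\subsubsection*{Block models with a geometry}
Let $Q$ be an irreducible kernel on $m\ge2$ points which satisfies (S). Let $\alpha\in(0,\frac12]$, and on $V=[m]\times[n]$ define
\[
K\big((i,a),(j,b)\big)=\tfrac1n\big((1-\alpha)\one_{\{i=j\}}+\alpha Q(i,j)\big).
\]
This kernel satisfies (S) and (A). If $\bar f$ denotes the community averages of $f$, then $\cE(f)=\|f-\bar f\|^2+\alpha n\,\cE_Q(\bar f)$. So the free field of $K$ is the independent sum of a white noise, centered in each community, and $(\alpha n)^{-1/2}$ times the free field of $Q$. By \eqref{eq:hit} and Theorem~\ref{thm:DLP},
\[
\thit\asymp N+\alpha^{-1}\thit(Q),\qquad \tcov\asymp N\log N+\alpha^{-1}\tcov(Q).
\]
Suppose that $Q$ is a simple random walk, so that $\kappa=\alpha nD$ is the mean number of arcs leaving a community. By the classical estimates of hitting and cover times \cite{LP}, condition \eqref{eq:hyp} holds when $D\ge C\log N$ and $\kappa$ is as in the following table. Here $C$ may depend on $\eta$ and on the dimension, and $L\to\infty$.
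\begin{center}
\begin{tabular}{c|c|c|c|c}
$Q$ & complete graph, $m$ fixed & $\Z_L$ & $\Z_L^2$ & $\Z_L^d$, $d\ge3$\\ \hline
\rule{0pt}{12pt}condition & $\kappa\gg1$ & $\kappa\gg L$ & $\kappa\ge C\log^2L$ & $\kappa\ge C\log L$
\end{tabular}
\end{center}
In all four cases \eqref{eq:tight} is immediate from the explicit eigenvalues, so the trichotomy holds when $D=N^{o(1)}$.

The first column is the model of \cite{BPQ}, in its version with independent arcs. For $D=\lambda\log n$, the condition $\kappa\gg1$ is exactly their condition $\alpha^{-1}\ll\lambda n\log n$, and $\dd_K(t)=\frac{m-1}m(1-\frac{m\alpha}{m-1})^t$ is their profile. We allow any $C\le\lambda=n^{o(1)}$, as anticipated in \cite[Section 2.4]{BPQ}.

In the other three columns $\trel\asymp L^2/\alpha$. By the local limit theorem, the supercritical profile is
\[
\dd_x(\beta L^2/\alpha)=\frac12\int_{[0,1]^d}|\mathsf p_{\beta/d}(z)-1|\,dz+\op(1),
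\]
where $\mathsf p_s$ is the density at time $s$ of standard Brownian motion on the unit torus. For $d\ge2$ the communities may have polylogarithmic size in $N$.

\subsubsection*{Sharpness}
Suppose that the arc probabilities are at most $\frac12$. In the block model each community, independently, has no outgoing arc with probability at least $e^{-2\kappa}$. So $G$ is w.h.p.\ not strongly connected if $m\to\infty$ and $\kappa\le\frac14\log m$. The same happens if $D\le\frac14\log N$. Consequently, whenever $m\to\infty$ and $\tcov(Q)\asymp m\log m$, the threshold $M\asymp\tcov$ is sharp and has the same order as the threshold for strong connectivity. This covers tori of dimension $d\ge3$, hypercubes and expanders.

The rate in Theorem~\ref{thm:hom} is also optimal for \emph{every} transitive kernel satisfying (A), in the following sense. The proof applies unchanged to the multigraph in which each pair receives $\ell$ independent trials of probability $DK(x,y)/\ell$. Fix $K$ and let $\ell\gg D\to\infty$. The rows of $\sqrt D(P-K)$ converge to independent Gaussian vectors, whose covariance matrices add up to $I-K^2$. By the delta method, $\sqrt D(N\pi-1)$ converges to a Gaussian field with covariance $(I+K)(I-K)^{-1}\succeq\frac12(I-K)^{-1}$ on functions of average zero. Fatou's lemma, the Sudakov--Fernique inequality and Theorem~\ref{thm:DLP} then give $\liminf\sqrt{M/\tcov}\;\E[\Delta\wedge1]\ge c$.

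We do not prove that $M\gg\tcov$ is necessary for $\Delta\to0$ along every sequence of kernels.

\subsubsection*{Role of the assumptions}
Assumption (S) is used to exclude an effective drift. Disorder can create such a drift even when the averaged kernel has none, as shown on $\Z^d$ in \cite{BSZ}.

Some hypothesis like the bound on $\Theta$ is needed in Theorem~\ref{thm:mix}(ii). If $Q$ is the complete graph with $m\to\infty$ and $\kappa=\log^2m$, then $K$ mixes in time $O(1/\alpha)$. In that time the walk on $G$ makes $O(1)$ inter-community jumps and can reach only $m^{o(1)}$ communities. This is the scenario with a second entropic time described in \cite[Section 2.4]{BPQ}.

\subsubsection*{What is not covered}
Theorem~\ref{thm:mix}(ii) concerns a starting vertex chosen independently of the graph, or equivalently all but $o(N)$ vertices. For its model, \cite{BPQ} treats the worst starting vertex and every fixed $\lambda>1$, and we do not recover these two features. Bounded degrees are also outside our range.

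\subsection{Organization of the proof}
Section~\ref{sec:form} compares the Dirichlet form of $G$, with orientations ignored, to that of $K$. A decomposition along the scales of the metric $r$ lowers the number of samples from the order $\thit\log N$, given by the argument of \cite{SS}, to the order $\tcov$. Section~\ref{sec:flat} is the core of the paper and shows that the invariant measure is flat. Section~\ref{sec:drift} shows that the stationary flow carries no effective drift. It relies on variance estimates by sensitivity to single arcs, in the tradition of quantitative homogenization \cite{GO}. Section~\ref{sec:sing} bounds the singular values of $P$, which is where the entropic time appears. The theorems are deduced in Section~\ref{sec:proof}.

\section{Approximating the Dirichlet form}\label{sec:form}

\subsection{Notation}
A potential arc is denoted by $e=(e^-,e^+)$. We let $A_e=\one_{\{e\in E\}}$, $p_e=DK(e)$ and $\nabla f(e)=f(e^+)-f(e^-)$. Put
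\[
W(x,y)=\frac{A_{(x,y)}}D,\qquad w(x)=\frac{D_x^+}{D},
\]
so that $\E W=K$ and $P=w^{-1}W$. For $\mu:V\to\mathbb R$ define
\[
\|\mu\|_*=\sup\{\ip\mu f:\ \cE(f)\le1,\ \av(f)=0\}.
\]
This is a Hilbert norm on $\cH=\{\mu:\av(\mu)=0\}$. For $\mu\in\cH$ the constraint $\av(f)=0$ may be dropped. We have $\|\delta_y-\delta_x\|_*=r(x,y)$ and $\|\delta_x\|_*\le\sqrt R$. The following elementary facts will be used repeatedly:
\begin{gather}
\|f\|_\infty\le\sqrt{R\,\cE(f)}\quad\text{if }\min f\le0\le\max f,\label{eq:sup}\\
\cE(fg)^{1/2}\le\|f\|_\infty\cE(g)^{1/2}+\|g\|_\infty\cE(f)^{1/2},\label{eq:leib}\\
-\ip{\rho f}{L_Bf}=\cE_{\rho B}(f)-\tfrac12\ip\rho{L_B(f^2)}.\label{eq:carre}
\end{gather}

Let $b_e=\delta_{e^+}-\delta_{e^-}\in\cH$. The functional $\mu\mapsto\ip\mu f$ on $\cH$ is represented by a vector of squared norm $\cE(f)$, whose scalar product with $b_e$ is $\nabla f(e)$. Hence, as operators on $\cH$,
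\begin{equation}\label{eq:iso}
\sum_e\frac{p_e}{2D}\,b_e\otimes b_e=I,
\end{equation}
and the operator $T=\sum_e\frac{A_e-p_e}{2D}\,b_e\otimes b_e$ has norm $\|T\|=\sup_f|\cE_W(f)/\cE(f)-1|$.

\subsection{A multiscale matrix bound}
We use the matrix Bernstein inequality with intrinsic dimension.

\begin{theorem}[\cite{Min}; {\cite[Theorem 7.3.1]{Tro}}]\label{thm:bern}
Let $Z_e$ be independent centered random matrices with $\|Z_e\|\le b$, $\sum\E Z_eZ_e^\top\preceq S_1$ and $\sum\E Z_e^\top Z_e\preceq S_2$. Put $v=\|S_1\|\vee\|S_2\|$ and $k=(\tr S_1+\tr S_2)/v$. Then, for $u\ge\sqrt v+b/3$,
\[
\p\Big(\big\|\sum_eZ_e\big\|\ge u\Big)\le4k\exp\Big(-\frac{u^2/2}{v+bu/3}\Big).
\]
In particular $\E\|\sum_eZ_e\|\le C\big(\sqrt{v\log(2k)}+b\log(2k)\big)$.
\end{theorem}

\begin{proposition}\label{prop:form}
If $\eps\le1$, then $\E\|T\|\le C\eps$.
\end{proposition}

\begin{proof}
Let $r_j=2^{-j}\sqrt R$. Choose $V_0\subset V_1\subset\cdots$ so that $V_j$ is a maximal subset of $V$ with all mutual distances larger than $r_j$. Then $|V_0|=1$, $|V_j|\le\mathcal N(r_j/2)$, and $V_j=V$ for large $j$. By transitivity, $|V_j|\ge2$ for $j\ge1$. By \eqref{eq:eps}, the numbers $a_j=r_j\sqrt{\log|V_j|/D}$ satisfy
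\begin{equation}\label{eq:aj}
\sum_{j\ge1}a_j\le4\cI/\sqrt D\le C\eps .
\end{equation}

Let $J_j$ be the projection of $\cH$ onto the orthogonal complement of the elements supported on $V_j$. Every vertex is within distance $r_j$ of $V_j$, so $\|J_jb_e\|_*\le2r_j$. Moreover $J_0=I$, and $J_j=0$ for large $j$. The projection $\Pi_j=J_{j-1}-J_j$ has rank at most $|V_j|$. Summing the identity
\[
J_{j-1}TJ_{j-1}-J_jTJ_j=\Pi_jTJ_{j-1}+J_jT\Pi_j
\]
over $j$ gives $\|T\|\le2\sum_{j\ge1}\|\Pi_jTJ_{j-1}\|$.

Fix $j$ with $\Pi_j\neq0$, and write $\Pi_jTJ_{j-1}=\sum_eZ_e$ with
\[
Z_e=\frac{A_e-p_e}{2D}\,(\Pi_jb_e)\otimes(J_{j-1}b_e).
\]
Both vectors have norm at most $4r_j$. With $v=8r_j^2/D$ we get $\|Z_e\|\le v$ and, by \eqref{eq:iso},
\[
\sum_e\E Z_eZ_e^\top\preceq v\Pi_j\eqqcolon S_1,\qquad S_2\coloneqq\sum_e\E Z_e^\top Z_e\preceq vI .
\]
The two sums have the same trace, so $k\le2|V_j|$. Theorem~\ref{thm:bern} yields $\E\|\Pi_jTJ_{j-1}\|\le C(a_j+a_j^2)$, and \eqref{eq:aj} concludes the proof.
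\end{proof}

\section{Flatness of the invariant density}\label{sec:flat}
An \emph{invariant density} of a non-negative array $B$ is a function $\rho$ with $\av(\rho)=1$ and $\ip\rho{L_Bf}=0$ for all $f$. Suppose that $\rho>0$ and $\cE_B\ge c\,\cE$. Then $\rho B$ is a circulation with connected support. Hence $B$ is irreducible and $\rho$ is unique.

For $s\in[0,1]$ let $W_s=(1-s)K+sW$. On the event $\cF=\{\|T\|\le\frac12\}$ we have $\frac12\cE\le\cE_{W_s}\le\frac32\cE$ for all $s$. Define
\[
\cA_s=\cF\cap\big\{W_s\text{ has an invariant density }\rho_s\text{ with }\|\rho_s-1\|_\infty\le\tfrac12\big\}.
\]
These events are $\Gamma$-invariant. We write $\cA=\cA_1$ and $\rho=\rho_1$. The goal of the section is the following.

\begin{proposition}\label{prop:flat}
There is a universal $\eps_0>0$ such that, if $\eps\le\eps_0$, then for all $y\in V$
\[
\p(\cA^c)\le C\eps,\qquad\E\big[\one_\cA\|\rho-1\|_\infty\big]\le C\eps,\qquad\E\big[\one_\cA(\rho(y)-1)^2\big]\le CR/D .
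\]
\end{proposition}

\subsection{Approximately invariant densities}
We start with a deterministic stability estimate. It needs no control of the antisymmetric part of $B$.

\begin{lemma}\label{lemma:stab}
Let $B\ge0$ satisfy $\cE_B\ge\frac12\cE$. Let $\bar\rho$ satisfy $\av(\bar\rho)=1$, $\|\bar\rho-1\|_\infty\le\frac12$, and
\begin{equation}\label{eq:almost}
|\ip{\bar\rho}{L_Bf}|\le\theta\,\cE(f)^{1/2}\qquad\text{for all }f .
\end{equation}
\begin{enumerate}
\item[(a)] If $B$ has an invariant density $\rho'$ with $\|\rho'-1\|_\infty\le\frac12$, then for all $x,y$
\[
\Big|\log\frac{\rho'(y)}{\rho'(x)}-\log\frac{\bar\rho(y)}{\bar\rho(x)}\Big|\le12\,\theta\,r(x,y).
\]
\item[(b)] If $\|\bar\rho-1\|_\infty\le\frac14$ and $\theta\sqrt R\le\frac1{100}$, then such a density $\rho'$ exists.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f=\bar\rho/\rho'\ge\frac13$. By \eqref{eq:carre} and the invariance of $\rho'$,
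\[
\tfrac14\cE(f)\le\cE_{\rho'B}(f)=-\ip{\bar\rho}{L_Bf}\le\theta\,\cE(f)^{1/2}.
\]
So $|f(y)-f(x)|\le4\theta r(x,y)$, and the claim follows.

(b) Consider the bilinear form $(g,f)\mapsto-\ip{\bar\rho g}{L_Bf}$ on the space $\{f:\ip{\bar\rho}f=0\}$. By \eqref{eq:sup}--\eqref{eq:carre} and \eqref{eq:almost}, it is coercive:
\[
-\ip{\bar\rho f}{L_Bf}\ge\tfrac38\cE(f)-\theta\|f\|_\infty\cE(f)^{1/2}\ge\tfrac14\cE(f).
\]
Hence the space contains a function $g$ such that $-\ip{\bar\rho g}{L_Bf}=\ip{\bar\rho}{L_Bf}$ for all $f$ in the space. Both sides vanish on constants, so the identity holds for all $f$. Thus $\rho'=\bar\rho(1+g)$ is an invariant density. Taking $f=g$ gives $\cE(g)^{1/2}\le4\theta$. Therefore $\|g\|_\infty\le\frac1{25}$ and $\|\rho'-1\|_\infty\le\frac12$.
\end{proof}

\subsection{Mixtures of environments}
We recall Talagrand's inequality \cite[Theorem 4.1.1]{Tal} for the uniform measure on a discrete cube. If two subsets both have measure larger than $e^{-u^2/8}$, then some point of the second is within Euclidean distance $u$ of the convex hull of the first.

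Applied directly to all potential arcs, this would lose too much when the $p_e$ are small. We first symmetrize with an independent copy, in the spirit of \cite{Pan}.

\begin{lemma}\label{lemma:mix}
Let $\cB\subset\cA_s$ and $\cB'\subset\cF$ satisfy $\p(\cB)\p(\cB')>e^{-u^2/8}$. Then there are a configuration $A'\in\cB'$ and a convex combination $\bar\rho$ of the functions $\{\rho_s^A:A\in\cB\}$ such that \eqref{eq:almost} holds with $B=W_s(A')$ and $\theta=4u/\sqrt D$.
\end{lemma}

\begin{proof}
Let $A^1,A^2$ be independent copies of $A$. There is a value $\Sigma$ of $A^1+A^2$ such that
\[
\p(A^1\in\cB,\ A^2\in\cB'\mid A^1+A^2=\Sigma)>e^{-u^2/8}.
\]
Let $U=\{e:\Sigma_e=1\}$. Since $\Sigma$ is the sum of two configurations in $\cF$,
\begin{equation}\label{eq:U}
\sum_{e\in U}\nabla f(e)^2\le6D\,\cE(f)\qquad\text{for all }f.
\end{equation}
Under the conditioning, each of $A^1,A^2$ is uniform on the cube $\mathcal C$ of configurations equal to $\Sigma/2$ outside $U$. So $\cB\cap\mathcal C$ and $\cB'\cap\mathcal C$ both have uniform measure larger than $e^{-u^2/8}$. Talagrand's inequality provides $A'\in\cB'\cap\mathcal C$ and a probability measure $\vartheta$ on $\cB\cap\mathcal C$ such that the numbers $q_e=\vartheta(A_e\ne A'_e)$ satisfy $\sum_eq_e^2\le u^2$. They vanish outside $U$.

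Let $\bar\rho=\sum_A\vartheta(A)\rho_s^A$ and $B=W_s(A')$. Each $\rho_s^A$ is invariant for $W_s(A)$ and at most $\frac32$. Hence
\[
|\ip{\bar\rho}{L_Bf}|=\Big|\sum_A\vartheta(A)\ip{\rho_s^A}{(L_B-L_{W_s(A)})f}\Big|\le\frac3{2D}\sum_{e\in U}q_e|\nabla f(e)| .
\]
The Cauchy--Schwarz inequality and \eqref{eq:U} finish the proof.
\end{proof}

\subsection{The continuity argument}
\begin{proof}[Proof of Proposition~\ref{prop:flat}]
In the first two steps we fix $s$ and \emph{assume} that $\p(\cA_s)\ge\frac12$. The third step removes this assumption.

\smallskip
{\bf Step [1]: fluctuations on $\cA_s$.} Fix $x\neq y$. Let $Z=\log(\rho_s(y)/\rho_s(x))$, and let $a$ be a median of $Z$ under $\p(\cdot\mid\cA_s)$. For $u>0$ consider
\[
\cB=\cA_s\cap\{Z\le a\},\qquad\cB'=\cA_s\cap\{Z>a+48u\,r(x,y)/\sqrt D\}.
\]
The inequality $\rho_s(y)\le e^a\rho_s(x)$ is preserved by convex combinations. By Lemma~\ref{lemma:stab}(a), the conclusion of Lemma~\ref{lemma:mix} is therefore impossible for this pair. Since $\p(\cB)\ge\frac14$, we get $\p(\cB')\le4e^{-u^2/8}$. Exchanging $x$ and $y$ gives the other tail, so
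\[
\p\big(|Z-a|>48u\,r(x,y)/\sqrt D\;\big|\;\cA_s\big)\le16e^{-u^2/8}.
\]
By transitivity $\E[Z\mid\cA_s]=0$, which forces $|a|\le Cr(x,y)/\sqrt D$. Thus, conditionally on $\cA_s$, the process $\log\rho_s$ has centered sub-Gaussian increments for the metric $Cr/\sqrt D$. Dudley's inequality bounds its expected oscillation by $C\cI/\sqrt D$. Recalling that $\rho_s\le\frac32$ and $\av(\rho_s)=1$, we obtain
\begin{equation}\label{eq:cond}
\E\big[\|\rho_s-1\|_\infty\mid\cA_s\big]\le C\eps,\qquad\E\big[(\rho_s(y)-1)^2\mid\cA_s\big]\le CR/D .
\end{equation}

\smallskip
{\bf Step [2]: self-improvement.} Let $\cA_s^\circ=\cA_s\cap\{\|\rho_s-1\|_\infty\le\frac14\}$. By \eqref{eq:cond}, $\p(\cA_s\setminus\cA_s^\circ)\le C\eps$, so $\p(\cA_s^\circ)\ge\frac14$ if $\eps_0$ is small. Now take $\cB=\cA_s^\circ$, $\cB'=\cF\setminus\cA_s$ and $u=\sqrt{D/R}/400$. By Lemma~\ref{lemma:stab}(b), the conclusion of Lemma~\ref{lemma:mix} is again impossible. Hence
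\[
\p(\cF\setminus\cA_s)\le4e^{-u^2/8}\le CR/D\le C\eps^2.
\]
Proposition~\ref{prop:form} gives $\p(\cF^c)\le C\eps$. Altogether, for $\eps_0$ small,
\begin{equation}\label{eq:improve}
\p(\cA_s^\circ)\ge1-C\eps\ge\tfrac34 .
\end{equation}

\smallskip
{\bf Step [3]: conclusion.} Let $\mathcal S=\{s\in[0,1]:\p(\cA_s)\ge\frac12\}$. Since $\cA_0=\cF$, we have $0\in\mathcal S$. If $s_k\to s$, then $\limsup_k\cA_{s_k}\subset\cA_s$, because limit points of invariant densities are invariant. So $\mathcal S$ is closed.

The invariant density of an irreducible array depends continuously on the array, and there are finitely many configurations. Hence $\cA_s^\circ\subset\cA_{s'}$ for all $s'$ close enough to $s$. By \eqref{eq:improve}, $\mathcal S$ is open in $[0,1]$. It follows that $1\in\mathcal S$, and the proposition is given by \eqref{eq:cond} and \eqref{eq:improve} at $s=1$.
\end{proof}

\section{Absence of an effective drift}\label{sec:drift}
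The previous sections control the symmetric part of the stationary flow $\rho W$. To identify the dynamics we must also control its antisymmetric part. Throughout this section we assume (S), and that $\eps$ is below a small universal constant. In particular $R/D\le\frac1{72}$.

Whenever $G$ is strongly connected, let $\rho$ be the invariant density of $W$, and define
\[
\Psi=\|T\|\vee\|\rho-1\|_\infty,\qquad X_f=\rho L_Wf-L_Kf\in\cH .
\]
Otherwise set $\Psi=\|X_f\|_*=\infty$. Thus $\cA=\{\Psi\le\frac12\}$.

\begin{proposition}\label{prop:drift}
For every deterministic $f$ with $\cE(f)=1$, we have $\E\big[1\wedge\|X_f\|_*^2\big]\le CR/D$.
\end{proposition}

For a function $Z$ of the configuration, $Z^e$ denotes its value after $A_e$ is replaced by $1-A_e$. For $Z$ with values in a Hilbert space, the Efron--Stein inequality reads
\begin{equation}\label{eq:ES}
\E|Z-\E Z|^2\le\cV(Z)\coloneqq\sum_ep_e(1-p_e)\,\E|Z^e-Z|^2 .
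\end{equation}
For real $Z$, conditioning on the coordinates other than $e$ shows that
\begin{equation}\label{eq:ES1}
\cV(Z)\le\E\sum_e(A_e+p_e)(Z-Z^e)_+^2 .
\end{equation}

\subsection{Changing one arc}
On $\cA$, the form $\cD(g,f)=-\ip{\rho g}{L_Wf}$ vanishes when either argument is constant. Moreover $\cD(f,f)=\cE_{\rho W}(f)\ge\frac14\cE(f)$. So, for each $e$ and each $\mu\in\cH$, there are functions $\phi_e$ and $\psi_\mu$ such that
\[
\cD(\phi_e,f)=\nabla f(e)\ \text{ for all }f,\qquad\ip\rho{\phi_e}=0,\qquad\cD(g,\psi_\mu)=\ip\mu g\ \text{ for all }g.
\]
Coercivity and \eqref{eq:sup} give
\begin{equation}\label{eq:phi}
\cE(\phi_e)^{1/2}\le4\sqrt R,\qquad\|\phi_e\|_\infty\le4R,\qquad\cE(\psi_\mu)^{1/2}\le4\|\mu\|_* .
\end{equation}

\begin{lemma}\label{lemma:flip}
On $\cA$ the following statements hold.
\begin{enumerate}
\item[(a)] For every $e$, the graph $G^e$ is strongly connected and
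\[
\rho^e=\rho\,(1+\tau_e\phi_e),\qquad\tau_e=\frac{1-2A_e}D\,\rho^e(e^-),\qquad|\tau_e|\le\frac2D .
\]
Moreover $\|\rho^e-\rho\|_\infty$ and $|\Psi^e-\Psi|$ are at most $12R/D\le\frac16$.
\item[(b)] For $\mu\in\cH$ and $y\in V$,
\[
\sum_e(A_e+p_e)\ip\mu{\phi_e}^2\le80D\|\mu\|_*^2,\qquad\sum_e(A_e+p_e)\phi_e(y)^2\le80DR .
\]
\item[(c)] For $\mu\in\cH$, the pointwise products $\phi_e\mu$ satisfy
\[
\|\phi_e\mu\|_*\le8R\|\mu\|_*,\qquad\sum_ep_e\|\phi_e\mu\|_*^2\le CDR\|\mu\|_*^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $\rho'=\rho(1+\tau\phi_e)$ we have $\av(\rho')=1$ and
\[
\ip{\rho'}{L_{W^e}f}=\Big(-\tau+\frac{1-2A_e}D\rho(e^-)\big(1+\tau\phi_e(e^-)\big)\Big)\nabla f(e).
\]
Since $\|\rho\phi_e\|_\infty/D\le6R/D\le\frac14$, the bracket vanishes for some $\tau$ with $|\tau|\le2/D$. Then $\|\rho'-\rho\|_\infty\le12R/D$, so $\rho'>0$. Also $\|T^e-T\|\le R/(2D)$. Hence $W^e$ is irreducible, and the claims follow.

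(b) We have $\ip\mu{\phi_e}=\cD(\phi_e,\psi_\mu)=\nabla\psi_\mu(e)$. So the first sum equals $2D(\cE_W+\cE)(\psi_\mu)\le5D\cE(\psi_\mu)$, and \eqref{eq:phi} applies. For the second sum take $\mu=\delta_y-\rho/N$, whose norm is at most $\sqrt R$ by convexity.

(c) If $\cE(g)\le1$ and $\av(g)=0$, then $\cE(\phi_eg)^{1/2}\le8R$ by \eqref{eq:sup}, \eqref{eq:leib} and \eqref{eq:phi}. This proves the first bound.

For the second, choose $h$ such that $\ip\mu F=\frac12\sum_{x,y}K(x,y)\nabla h(x,y)\nabla F(x,y)$ for all $F$. Then $\cE(h)=\|\mu\|_*^2$. For a function $a$ on $V\times V$, define $\mu[a]\in\cH$ by
\[
\ip{\mu[a]}F=\frac12\sum_{x,y}K\,a\,\nabla h\,\nabla F,\qquad\text{so that}\qquad\|\mu[a]\|_*^2\le\frac12\sum_{x,y}K\,a^2(\nabla h)^2 .
\]
Let $(g_k)$ be an $\cE$-orthonormal basis of the functions of average zero. Then $\|\cdot\|_*^2=\sum_k\ip\cdot{g_k}^2$, and in particular $\sum_kg_k(y)^2\le R$. Write $\phi^-(x,y)=\phi(x)$ and $g^+(x,y)=g(y)$. The product rule gives
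\[
\ip\mu{\phi_eg_k}=\ip{\mu[\phi_e^-]}{g_k}+\ip{\mu[g_k^+]}{\phi_e}.
\]
We square, sum the first term over $k$ by Parseval's identity, and sum the second over $e$ by (b):
\[
\sum_ep_e\|\phi_e\mu\|_*^2\le2\sum_ep_e\|\mu[\phi_e^-]\|_*^2+160D\sum_k\|\mu[g_k^+]\|_*^2\le320DR\,\cE(h).
\]
The last inequality uses the pointwise bounds on $\sum_ep_e\phi_e^2$ and $\sum_kg_k^2$.
\end{proof}

\subsection{Truncation}
Let $\tilde\Psi=\Psi\wedge\frac13$ and $\chi=1\wedge(2-6\tilde\Psi)$. The function $\chi$ is $\Gamma$-invariant. It equals $1$ on $\{\Psi\le\frac16\}$ and vanishes on $\{\Psi\ge\frac13\}$. By Propositions~\ref{prop:form} and \ref{prop:flat}, $\E\tilde\Psi\le C_1\eps$ for a universal $C_1$. We assume that $2C_1\eps\le\frac16$.

\begin{lemma}\label{lemma:trunc}
Outside $\cA$ we have $\chi=\chi^e=0$ for all $e$. Moreover $|\chi^e-\chi|\le CR/D$, $\cV(\chi)\le C(R/D)^2$, and
\begin{equation}\label{eq:Psi}
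\p(\Psi>\delta)\le\frac{CR}{\delta^2D}\qquad\text{for }2C_1\eps\le\delta\le\tfrac16 .
\end{equation}
\end{lemma}

\begin{proof}
If $\Psi^e<\frac13$, then $\Psi\le\frac12$ by Lemma~\ref{lemma:flip}(a) applied to the flipped configuration. So $\tilde\Psi=\tilde\Psi^e=\frac13$ outside $\cA$. Together with Lemma~\ref{lemma:flip}(a), this gives the first two claims.

Fix a configuration in $\cA$. There $\Psi=|\Lambda|$, where $\Lambda$ is either $\cE_W(f)-1$ for some $f$ with $\cE(f)=1$, or $\rho(y)-1$ for some $y$. Keeping $f$ or $y$ fixed, we have $(\tilde\Psi-\tilde\Psi^e)_+\le|\Lambda^e-\Lambda|$. In the first case $|\Lambda^e-\Lambda|\le\sqrt R\,|\nabla f(e)|/(2D)$. In the second, $|\Lambda^e-\Lambda|\le3|\phi_e(y)|/D$. Using $\cE_W\le\frac32\cE$ or Lemma~\ref{lemma:flip}(b) respectively, we find
\begin{equation}\label{eq:grad}
\sum_e(A_e+p_e)(\tilde\Psi-\tilde\Psi^e)_+^2\le CR/D .
\end{equation}
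By \eqref{eq:ES} and \eqref{eq:ES1}, the variance of $\tilde\Psi$ is at most $CR/D$. Chebyshev's inequality gives \eqref{eq:Psi}.

Finally, $(\chi^e-\chi)_+\le6(\tilde\Psi-\tilde\Psi^e)_+\one_{\{\Psi>1/6\}}$. Apply \eqref{eq:ES1} to $-\chi$, and use \eqref{eq:grad} and \eqref{eq:Psi}, to bound $\cV(\chi)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:drift}}
Consider the family $X=(X_{f\circ\gamma})_{\gamma\in\Gamma}$, with the Hilbert norm
\[
|X|^2=\frac1{|\Gamma|}\sum_{\gamma\in\Gamma}\|X_{f\circ\gamma}\|_*^2 .
\]
The random variable $|X|$ is $\Gamma$-invariant. Define $\zeta=\chi/(1\vee|X|)$ and $Y=\zeta X$, both being zero where $\chi=0$. We bound the variance and the mean of $Y$.

\smallskip
{\bf Variance.} On $\cA$, Lemma~\ref{lemma:flip}(a) gives, for every function $g$,
\[
X_g^e-X_g=\tau_e\big(\phi_e\,\rho L_Wg+\nabla g(e)\,\delta_{e^-}\big).
\]
If $\cE(g)=1$, then $\|\rho L_Wg\|_*\le1+\|X_g\|_*$ because $K$ is symmetric. Also $|\nabla g(e)|\le\sqrt R$ and $\sum_ep_e\nabla g(e)^2=2D$. Hence, by Lemma~\ref{lemma:flip}(c),
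\begin{equation}\label{eq:DX}
|X^e-X|\le\frac{CR}D(1\vee|X|),\qquad\sum_ep_e|X^e-X|^2\le\frac{CR}D(1\vee|X|)^2 .
\end{equation}
In any normed space, $\big|\frac a{1\vee|a|}-\frac b{1\vee|b|}\big|\le\frac{2|a-b|}{1\vee|a|}$. So on $\cA$
\[
|Y^e-Y|\le|\chi^e-\chi|+\frac{2|X^e-X|}{1\vee|X|},
\]
while $Y=Y^e=0$ outside $\cA$. By \eqref{eq:DX} and Lemma~\ref{lemma:trunc}, $\cV(Y)\le CR/D$.

\smallskip
{\bf Mean.} For every $g$ we have $\E[\zeta X_g]=L_Bg$, where $B=\E[\zeta\rho W]-\E[\zeta]K$. Since $\zeta$ is invariant and $\av(\rho)=1$, we have $\E[\zeta\rho(x)]=\E[\zeta]$ for all $x$. Therefore
\[
B(x,y)=K(x,y)\big(\E[\zeta\rho(x)\mid A_{(x,y)}=1]-\E[\zeta\rho(x)]\big).
\]
By Lemmas~\ref{lemma:flip}(a) and \ref{lemma:trunc} and by \eqref{eq:DX}, changing one arc changes $\zeta\rho(x)$ by at most $CR/D$. Thus $|B|\le(CR/D)K$ entrywise.

The array $B$ is $\Gamma$-invariant, so by (S) it is \emph{symmetric}. Consequently
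\[
|\ip F{L_Bg}|=\frac12\Big|\sum_{x,y}B\,\nabla F\,\nabla g\Big|\le\frac{CR}D\,\cE(F)^{1/2}\cE(g)^{1/2},
\]
which shows that $|\E Y|\le CR/D$.

\smallskip
We conclude that $\E|Y|^2\le CR/D$. By invariance, $\E[\zeta^2\|X_f\|_*^2]=\E|Y|^2$. Moreover
\[
\p(\zeta<1)\le\p(\chi<1)+\p(|Y|\ge1)\le CR/D,
\]
and the proposition follows.\qed

\section{Singular values and slow modes}\label{sec:sing}
In this section we assume (S), (A) and $M\gg\thit$, so that $R/D\to0$. On $\cA$ let $\nu=\rho w$, which is proportional to $\pi$. We write $\ip\cdot\cdot_\nu$ and $\|\cdot\|_\nu$ for the scalar product and norm of $\ell^2(\nu)$, and $P^*$ for the adjoint of $P$ in this space. Since $\E(w(x)-1)^2\le1/D$, Proposition~\ref{prop:flat} gives
\begin{equation}\label{eq:nu}
\E\big[\one_\cA(\nu(x)-1)^2\big]\le CR/D .
\end{equation}
Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $P$ on $\ell^2(\nu)$. Let $\mathfrak s_1\ge\mathfrak s_2\ge\cdots$ be the numbers $|\lambda_i|$ in decreasing order.

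\begin{proposition}\label{prop:sing}
Fix $\eta\in(0,1)$. If $\eps$ is below a constant depending only on $\eta$, then w.h.p.\ $\cA$ holds, $w$ and $\nu$ take values in $[\frac12,2]$, and
\begin{gather}
\|g\|_\nu^2-\|P^*g\|_\nu^2\ge\tfrac14\cE(g)\qquad\text{for all }g,\label{eq:diss}\\
\sigma_i\le\mathfrak s_i^{\,1-\eta/2}\vee CD^{-1/2}\qquad\text{for all }i.\label{eq:sing}
\end{gather}
\end{proposition}

\begin{proof}
Let $\delta>0$ be a small constant depending on $\eta$, and assume $\eps\le c\delta$. By \eqref{eq:eps}, $\delta^2D/\log N$ is then larger than any prescribed universal constant. By \eqref{eq:Psi} and the Chernoff bound, w.h.p.\ $\Psi\le\delta$ and $\|w-1\|_\infty\le\delta$. We first show that w.h.p.
\begin{equation}\label{eq:LW}
\|L_Wg-L_Kg\|\le C\delta\,\cE(g)^{1/2}\qquad\text{for all }g .
\end{equation}

Taking the trace in \eqref{eq:iso} and using transitivity gives $\sum_yK(x,y)r(x,y)^2\le2$ for every $x$. Call $e$ \emph{long} if $r(e^-,e^+)>1/\delta$. The long arcs out of a vertex have total $K$-weight at most $2\delta^2$. By the Chernoff bound, w.h.p.\ their total $W$-weight is at most $4\delta^2$ at every vertex. By Cauchy--Schwarz, the long arcs contribute at most $C\delta\,\cE(g)^{1/2}$ to \eqref{eq:LW}.

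The remaining arcs contribute the operator $\sum_e\frac{A_e-p_e}D\,\delta_{e^-}\otimes b_e$ from $\cH$ to $\ell^2(V)$. Its summands have norm at most $1/(\delta D)$, and both its variance matrices are at most $(2/D)I$. By Theorem~\ref{thm:bern}, its norm exceeds $\delta$ with probability at most $8Ne^{-c\delta^2D}=o(1)$. This proves \eqref{eq:LW}.

Since $W^\top$ has the same law as $W$, the bound \eqref{eq:LW} holds w.h.p.\ for $W^\top$ as well. Now $\nu(P^*-I)g=L_{(\rho W)^\top}g$. By Cauchy--Schwarz and $\|\rho-1\|_\infty\le\delta$, this function differs from $L_{W^\top}g$ by at most $C\delta\,\cE(g)^{1/2}$ in norm. As $\|L_Kg\|^2\le2\cE(g)$, we get $\|(I-P^*)g\|_\nu^2\le\|L_Kg\|^2+C\delta\,\cE(g)$. Hence
\[
\|g\|_\nu^2-\|P^*g\|_\nu^2=2\cE_{\rho W}(g)-\|(I-P^*)g\|_\nu^2\ge\ip g{(I-K^2)g}-C\delta\,\cE(g).
\]
By (A), $\ip g{(I-K^2)g}\ge\frac12\cE(g)$, and \eqref{eq:diss} follows. The min-max principle also gives $1-\sigma_i^2\ge(1-C\delta)(1-\mathfrak s_i^2)$, that is,
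\begin{equation}\label{eq:s1}
\sigma_i^2\le\mathfrak s_i^2+C\delta(1-\mathfrak s_i^2).
\end{equation}

For small singular values we use a bound of Bandeira and van Handel \cite[Corollary 3.12 and Remark 3.13]{BvH}. Let $Z$ be a symmetric $n\times n$ matrix with independent centered entries bounded by $b$, and with row sums of variances at most $v$. Then $\p(\|Z\|\ge C\sqrt v+u)\le ne^{-cu^2/b^2}$. We apply this to the symmetric dilation of $W-K$, with $b=v=1/D$. Since $D\ge\log N$, w.h.p.\ $\|W-K\|\le CD^{-1/2}$. The $\sigma_i$ are the singular values of $\nu^{1/2}w^{-1}W\nu^{-1/2}$ on $\ell^2(V)$, so Weyl's inequality gives
\begin{equation}\label{eq:s2}
\sigma_i\le C_2(\mathfrak s_i\vee D^{-1/2})
\end{equation}
with a universal $C_2\ge1$.

Let $a=C_2^{-2/\eta}$. If $\mathfrak s_i\le a$, then \eqref{eq:sing} follows from \eqref{eq:s2}. If $\mathfrak s_i>a$, then $\mathfrak s_i^{2-\eta}-\mathfrak s_i^2\ge\frac12\eta a^2(1-\mathfrak s_i^2)$. In that case \eqref{eq:sing} follows from \eqref{eq:s1} once $\delta$ is small enough.
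\end{proof}

We can now show that each slow mode of $K$ is an approximate mode of $P$, uniformly in time.

\begin{lemma}\label{lemma:mode}
In the setting of Proposition~\ref{prop:sing}, let $f$ be deterministic with $\|f\|=1$ and $Kf=\lambda f$, where $\lambda\in[0,1]$. Then
\[
\sup_{s\ge0}\|P^s(f/\nu)-\lambda^sf\|=\op(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:nu}, $\|(\nu-1)f\|=\op(1)$. As $P$ is a contraction of $\ell^2(\nu)$, it suffices to bound $\sup_s\|P^sf-\lambda^sf\|_\nu$. This is trivial for $\lambda=1$, so let $\lambda<1$. Then $\cE(f)=1-\lambda$ and
\[
\nu(P-\lambda)f=X_f+(1-\lambda)(\nu-1)f .
\]
Let $\|g\|_\nu=1$ and $g_j=(P^*)^jg$. By \eqref{eq:diss}, $\sum_j\cE(g_j)\le4$. Telescoping and applying Cauchy--Schwarz,
\begin{align*}
\ip g{P^sf-\lambda^sf}_\nu&=\sum_{j<s}\lambda^{s-1-j}\big(\ip{g_j}{X_f}+(1-\lambda)\ip{g_j}{(\nu-1)f}\big)\\
&\le\frac{2\|X_f\|_*}{\sqrt{1-\lambda}}+C\|(\nu-1)f\| .
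\end{align*}
The right-hand side depends on neither $s$ nor $g$. It is $\op(1)$ by Proposition~\ref{prop:drift}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:hom}}
We may assume $\eps\le\eps_0$, since otherwise the bound is trivial. On $\cA$ the graph is strongly connected, and
\begin{equation}\label{eq:pi-rho}
N\pi=\frac{\rho w}{\av(\rho w)},\qquad N\pi(x)P(x,y)=\frac{\rho(x)W(x,y)}{\av(\rho w)} .
\end{equation}
Hence $\Delta\wedge1\le C(\|T\|+\|\rho-1\|_\infty+\|w-1\|_\infty)$ on $\cA$. Bernstein's inequality and \eqref{eq:eps} give $\E\|w-1\|_\infty\le C\eps$. The theorem follows from Propositions~\ref{prop:form} and \ref{prop:flat}.\qed

\subsection{Proof of Theorem~\ref{thm:pi}}\label{suse:proof-pi}
Let $h$ solve $(I-K)h=\delta_y-1/N$ with $\av(h)=0$. Then $\cE(h)=\|\delta_y\|_*^2\le R$ and $\varphi(y)=\sum_eA_e\nabla h(e)$. Consider
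\[
Z=\chi\,(\rho(y)-1)-\varphi(y)/D .
\]
By transitivity $\E Z=0$. We claim that $\cV(Z)\le C(R/D)^2$.

On $\cA$ let $\psi=\psi_{\delta_y-\rho/N}$, so that $\phi_e(y)=\nabla\psi(e)$ and $\cE(\psi)\le16R$. For every $g$,
\[
\cD(g,\psi-h)=\ip{X_h+(1-\rho)/N}g .
\]
By \eqref{eq:phi}, it follows that $\cE(\psi-h)\le C\min\big\{R,\ \|X_h\|_*^2+R\av((\rho-1)^2)\big\}$. Propositions~\ref{prop:flat} and \ref{prop:drift} then give
\begin{equation}\label{eq:psih}
\E[\one_\cA\,\cE(\psi-h)]\le CR^2/D .
\end{equation}
Let $a_e=\chi\rho(y)\rho^e(e^-)$ on $\cA$, and $a_e=0$ elsewhere. Then $0\le a_e\le3$. By Proposition~\ref{prop:flat}, Lemma~\ref{lemma:flip}(a) and \eqref{eq:Psi}, we have $\E(a_e-1)^2\le CR/D$. Lemma~\ref{lemma:flip}(a) also gives
\[
|Z^e-Z|\le|\chi^e-\chi|+\frac{a_e|\nabla(\psi-h)(e)|+|a_e-1|\,|\nabla h(e)|}D .
\]
The claim follows from Lemma~\ref{lemma:trunc} and \eqref{eq:psih}.

Since $\chi=1$ w.h.p., we obtain $\rho(y)=1+\varphi(y)/D+O_\p(R/D)$. By \eqref{eq:pi-rho},
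\[
|E|\pi(y)=D\rho(y)w(y)\,\frac{\av(w)}{\av(w)+\av((\rho-1)(w-1))} .
\]
For each $x$, Cauchy--Schwarz gives $\E[\one_\cA|(\rho(x)-1)(w(x)-1)|]\le C\sqrt R/D$. Therefore $|E|\pi(y)=D_y^++\varphi(y)+O_\p(R)$, which is the theorem.\qed

\smallskip
We also justify the comment after the statement. We have $D_y^++\varphi(y)=\sum_eA_e\big(\nabla h(e)+\one_{\{e^-=y\}}\big)$ and
\[
\sum_eK(e)\big(\nabla h(e)+\one_{\{e^-=y\}}\big)^2=2\cE(h)-1+\tfrac2N .
\]
By transitivity $\cE(h)\ge R/4$, and under (A) also $\cE(h)\ge\frac23(1-\frac1N)$. So the sum is of order $R$, and the variance is of order $DR$ when all $p_e\le\frac12$.

\subsection{Proof of Theorem~\ref{thm:mix}}
We work on the event of Proposition~\ref{prop:sing}. Recall that $D\to\infty$ and $\tent\to\infty$.

\subsubsection*{Before the entropic time}
Each measure $P^t(x,\cdot)$ is supported on at most $(2D)^t=o(N)$ vertices, while $\pi\le4/N$. This proves (i).

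\subsubsection*{After the entropic time}
Let $B$ be a constant bounding $2+\Theta((1-\eta)t)$. Fix $a\in(0,\eta/2]$ so small that $\liminf(1-a)t/\tent>1$. Put $h_s^x=P^s(x,\cdot)/\nu$, so that $h_{s+1}^x=P^*h_s^x$. For $s\ge(1-a)t$ and large $N$, H\"older's inequality for Schatten norms and \eqref{eq:sing} give
\begin{equation}\label{eq:HS}
\sum_x\nu(x)\|h_s^x\|_\nu^2\le\sum_i\sigma_i^{2s}\le1+\Theta((1-\eta)t)+N(C/D)^s\le B .
\end{equation}
By \eqref{eq:diss}, it follows that $\sum_{s\ge(1-a)t}\sum_x\cE(h_s^x)\le8B$. Hence there are random integers $s_-\in[(1-a)t,t]$ and $s_+\in[t,(1+a)t]$ such that
\begin{equation}\label{eq:smooth}
\sum_x\cE(h_s^x)\le\frac{8B}{at}\qquad\text{for }s\in\{s_-,s_+\}.
\end{equation}

Let $(f_i)$ be an orthonormal eigenbasis of $K$. Fix $\Lambda>0$, and call $i$ \emph{slow} if $1-\lambda_i\le\Lambda/t$. For large $N$, a slow index has $\lambda_i^{2t}\ge e^{-4\Lambda}$, so there are at most $Be^{4\Lambda}$ of them. By (A), the other indices have $|\lambda_i|\le1-\Lambda/t$. We expand $h_s^x-K^s(x,\cdot)$ in this basis and use $\ip{h_s^x}{f_i}=P^s(f_i/\nu)(x)$. For $s=s_\pm$,
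\begin{align*}
\sum_x\|h_s^x-K^s(x,\cdot)\|^2&\le\sum_{i\text{ slow}}\|P^s(f_i/\nu)-\lambda_i^sf_i\|^2+\frac{2t}\Lambda\sum_x\cE(h_s^x)+2\sum_{i\text{ not slow}}\lambda_i^{2s}\\
&\le\op(1)+\frac{16B}{a\Lambda}+2Be^{-\eta\Lambda},
\end{align*}
by Lemma~\ref{lemma:mode} and \eqref{eq:smooth}. As $\Lambda$ is arbitrary, the left-hand side is $\op(1)$.

By \eqref{eq:nu}, $\av((\nu-1)^2)=\op(1)$. In particular $\tv{\pi-\mathsf u}=\op(1)$. By Cauchy--Schwarz and \eqref{eq:HS}, for $s=s_\pm$,
\[
\frac1N\sum_x\tv{P^s(x,\cdot)-K^s(x,\cdot)}\le\Big(\sum_x\|h_s^x-K^s(x,\cdot)\|^2\Big)^{1/2}+C\sqrt{B\av((\nu-1)^2)}=\op(1).
\]
Thus $\frac1N\sum_x|\dd_x(s_\pm)-\dd_K(s_\pm)|=\op(1)$. Both distances are non-increasing in time, so
\[
\frac1N\sum_x|\dd_x(t)-\dd_K(t)|\le\dd_K(s_-)-\dd_K(s_+)+\op(1).
\]
Finally, by transitivity,
\[
\big(\dd_K(s_-)-\dd_K(s_+)\big)^2\le\sum_{i\ge2}(\lambda_i^{s_-}-\lambda_i^{s_+})^2\le B\sup_{-1/2\le\lambda\le1}|\lambda|^{\eta t}(1-\lambda^{s_+-s_-})^2 .
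\]
For $\lambda\le0$ the expression in the supremum is $o(1)$. For $\lambda=e^{-u/t}$ it is at most $e^{-\eta u}(2au)^2\le Ca^2/\eta^2$. Since $a$ can be taken arbitrarily small, we conclude that
\[
\E\Big[\frac1N\sum_x|\dd_x(t)-\dd_K(t)|\Big]\to0 .
\]
All terms of the sum have the same expectation, and (ii) follows.\qed

\subsection{Proof of Corollary~\ref{coro:tri}}
The critical and supercritical formulas are direct applications of Theorem~\ref{thm:mix}. Next, by (A) and the standard spectral bounds on total variation \cite{LP},
\begin{equation}\label{eq:dK}
\tfrac12|\lambda_2|^t\le\dd_K(t)\le\tfrac12\Theta(s)^{1/2}\big(\lambda_2\vee\tfrac12\big)^{t-s},\qquad0<s\le t .
\end{equation}
If $\trel\ll\tent$, the choice $s=\tent$ gives $\dd_K(\beta\tent)\to0$ for $\beta>1$. Together with Theorem~\ref{thm:mix}, this is the subcritical formula.

In the other two cases $\trel\to\infty$. By \eqref{eq:dK}, $\dd_K(\beta\trel)$ stays bounded away from zero for every fixed $\beta$, and it is arbitrarily small for large $\beta$. The same holds w.h.p.\ for $\dd_x(\beta\trel)$, which excludes cutoff.\qed

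\end{document}
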